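\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cG{\mathcal{G}}
\def\cV{\mathcal{V}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Kinetically balanced Gaussian bases\\ and variational bounds for the Dirac--Coulomb operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the Dirac--Coulomb operator computed in a basis of uncontracted Gaussian functions with restricted kinetic balance, a standard discretization in relativistic quantum chemistry. The Rayleigh--Ritz principle does not apply, and computed levels are sometimes found below the exact ones. For a point nucleus of any subcritical charge, we determine which levels are always approximated from above. We first prove that this is the case for the nodeless levels $1s_{1/2}$, $2p_{3/2}$, $3d_{5/2},\dots$, whatever the number and the values of the exponents. We then show that it is false for every other level. Finally, we prove that the defect is at most of order $Z^6/c^4$ in atomic units, uniformly with respect to the basis, and that this order is optimal.
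\end{abstract}

\section{Introduction}

A relativistic electron in the field of a point nucleus of charge $Z$ is described by the Dirac--Coulomb operator. In units where the rest energy is $1$, it is the distinguished self-adjoint realization on $L^2(\R^3,\mathbb C^4)$ of
$$
H=-i\boldsymbol\alpha\cdot\nabla+\beta-\frac{\nu}{|x|},\qquad 0<\nu=Z/c<1,
$$
where $c$ is the speed of light in atomic units. It decomposes into radial operators on $L^2(\R_+)^2$, indexed by $\kappa\in\Z\setminus\{0\}$:
$$
H_\kappa=\begin{pmatrix}1-\nu/r&K^*\\ K&-1-\nu/r\end{pmatrix},\qquad K=\frac d{dr}+\frac\kappa r,\qquad K^*=-\frac d{dr}+\frac\kappa r .
$$
We set $k=|\kappa|$ and $\gamma=\sqrt{k^2-\nu^2}$. The eigenvalues of $H_\kappa$ in the gap $(-1,1)$ are
$$
E_j=\frac{n_r+\gamma}{N},\qquad N=\sqrt{n_r^2+2n_r\gamma+k^2},\qquad j\ge1,
$$
with $n_r=j-1$ if $\kappa<0$ and $n_r=j$ if $\kappa>0$ \cite{Grant,Thaller}. The large and small components $(P_j,Q_j)$ of the eigenfunction are products of $r^\gamma e^{-\zeta r}$, $\zeta=\nu/N$, by polynomials of degree $n_r$. The levels with $n_r=0$, that is $\kappa<0$ and $j=1$, will be called nodeless. They include the ground state.

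\medskip

In quantum chemistry, the large component is expanded on Gaussian functions, and the small component on their images by $K$. This prescription is known as restricted kinetic balance \cite{Kut84,SH}. As $H$ is not bounded below, nothing guarantees a priori that the computed levels lie above the exact ones. This is the problem of \emph{variational safety}. It matters in practice, since exponents are commonly selected by minimizing computed energies. Stanton and Havriliak \cite{SH} gave a partial solution: an expansion in $1/c$ for a fixed basis shows that the bound can only fail at order $c^{-4}$. Such failures, also called \emph{prolapse} \cite{Faegri}, have been observed numerically, for instance for the $2p_{1/2}$ level of Hg$^{79+}$ \cite{DF}; see \cite{Liu} for a review.

Rigorous upper bounds are available for other methods. One can eliminate the small component exactly and use a min-max principle \cite{DES,Talman}, work with $H^{-1}$ \cite{HK}, or use special bases adapted to the Coulomb problem \cite{DG,Goldman,Munger}. For kinetic balance with a point nucleus, the main rigorous result is negative. Lewin and S\'er\'e \cite[Theorem 3.4]{LS10} proved that kinetically balanced spaces can have eigenvalues anywhere in the gap, and a contraction of two Gaussians is enough to create a spurious one \cite{LS14}. The method is accordingly not regarded as rigorously variational \cite{JFM}. To our knowledge, no lower bound on the computed levels that is uniform in the exponents has been established for uncontracted Gaussians.

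\medskip

The discretization is described in Section~\ref{sec:basis}. We prove in Section~\ref{sec:upper} that it always gives upper bounds for the nodeless levels (Theorem~\ref{th:upper}), and in Section~\ref{sec:prolapse} that no other level has this property (Theorem~\ref{th:prolapse}). The optimal uniform estimate of the defect is obtained in Section~\ref{sec:size} (Theorem~\ref{th:size}).

\section{Gaussian bases and kinetic balance}
\label{sec:basis}

We fix $\kappa$ and set $\ell=\kappa$ if $\kappa>0$, $\ell=k-1$ if $\kappa<0$. The norm and the scalar product of the real space $L^2(\R_+)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Let $\cG$ be the linear span of the functions
$$
e_\alpha(r)=r^{\ell+1}e^{-\alpha r^2},\qquad\alpha>0 .
$$
We have $Ke_\alpha=-2\alpha r^{k+1}e^{-\alpha r^2}$ if $\kappa<0$, and $Ke_\alpha=r^k(2k+1-2\alpha r^2)e^{-\alpha r^2}$ if $\kappa>0$. To a finite set $A\subset(0,\infty)$ of exponents correspond the spaces
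$$
X_A=\operatorname{span}\{e_\alpha,\ \alpha\in A\},\qquad Y_A=X_A\times KX_A .
$$
For $E\in(-1,1)$, we write $b=1+E$ and $w=b+\nu/r$. The quadratic form of $H_\kappa-E$ is
$$
a_E(P,Q)=\int_0^\infty\Big[\Big(1-E-\frac\nu r\Big)P^2+2Q\,KP-wQ^2\Big]dr,
$$
and for $E=E_j$ the eigenvalue equation reads
\begin{equation}\label{eq:dirac}
KP_j=wQ_j,\qquad K^*Q_j=\Big(E-1+\frac\nu r\Big)P_j .
\end{equation}
The Galerkin approximation of $H_\kappa$ in $Y_A$ has $2|A|$ eigenvalues. Testing on $\{0\}\times KX_A$ shows that the lowest $|A|$ of them are smaller than $-1$. The remaining ones, $\lambda_1(A)\le\dots\le\lambda_{|A|}(A)$, are the approximations of $E_1,E_2,\dots$. By the Courant--Fischer formula,
\begin{itemize}
\item $\lambda_j(A)\ge E$ if $a_E$ is nonnegative on a subspace of $Y_A$ of dimension $|A|-j+1$, with strict inequality if it is positive definite there;
\item $\lambda_j(A)<E$ if $a_E$ is negative definite on a subspace of $Y_A$ of dimension $|A|+j$.
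\end{itemize}

\medskip

We will use three classical facts. The first one is Hardy's inequality, in the form
\begin{equation}\label{eq:hardy}
\|Kf\|\ge|\kappa+\tfrac12|\,\|f/r\|,\qquad\|K^*f\|\ge|\kappa-\tfrac12|\,\|f/r\|,\qquad f\in H^1_0(\R_+).
\end{equation}
The second one is the Gaussian transform \cite[Section 5.6]{Erdelyi}. For $s\in\R$ and $\zeta>0$,
\begin{equation}\label{eq:ms}
r^{-s}e^{-\zeta r}=\int_0^\infty m_s(\alpha)e^{-\alpha r^2}d\alpha,\qquad
m_s(\alpha)=\frac{2^{(s-1)/2}}{\sqrt\pi}\,\alpha^{s/2-1}e^{-\frac{\zeta^2}{8\alpha}}D_{1-s}\Big(\frac\zeta{\sqrt{2\alpha}}\Big),
\end{equation}
where $D_{1-s}$ is the parabolic cylinder function. The function $m_s$ is holomorphic for $\Re\alpha>0$. In the sector $|\arg\alpha|\le\pi/3$, it satisfies, for some $C_s>0$,
\begin{equation}\label{eq:msas}
m_s(\alpha)=O(|\alpha|^{s/2-1})\quad(\alpha\to\infty),\qquad m_s(\alpha)\sim C_s\,\alpha^{s-3/2}e^{-\frac{\zeta^2}{4\alpha}}\quad(\alpha\to0).
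\end{equation}
The third one concerns the radial Laplacian $T=K^*K=-d^2/dr^2+\ell(\ell+1)/r^2$, with form domain $H^1_0(\R_+)$. For $t=0,1,2$ and $s=\ell+t+3/2$, we have $\langle e_\alpha,T^te_\beta\rangle=\frac12\Gamma(s)(4\alpha\beta)^t(\alpha+\beta)^{-s}$, and
$$
\Gamma(s)\frac{(\alpha\beta)^{s/2}}{(\alpha+\beta)^{s}}=\frac1{2\pi}\int_\R|\Gamma(s/2+i\xi)|^2(\alpha/\beta)^{i\xi}\,d\xi .
$$
Hence, for $\phi=\sum c_ne_{\alpha_n}\in\cG$,
\begin{equation}\label{eq:gram}
\langle\phi,T^t\phi\rangle=\frac{4^{t-1}}\pi\int_\R\omega_t(\xi)\Big|\sum_nc_n\alpha_n^{\frac{t-\ell}2-\frac34+i\xi}\Big|^2d\xi,\qquad
\omega_t(\xi)=\Big|\Gamma\Big(\frac{\ell+t}2+\frac34+i\xi\Big)\Big|^2 .
\end{equation}
The weights $\omega_t$ are even and positive, and by Stirling's formula
\begin{equation}\label{eq:stirling}
\omega_t(\xi)\sim2\pi|\xi|^{\ell+t+1/2}e^{-\pi|\xi|}\qquad(|\xi|\to\infty).
\end{equation}

\section{Upper bounds for the nodeless levels}
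\label{sec:upper}

\begin{theorem}\label{th:upper}
Let $0<\nu<1$ and $\kappa\ne0$. For every nonempty finite set $A\subset(0,\infty)$,
$$
\lambda_1(A)>\sqrt{1-\nu^2/\kappa^2}.
$$
In particular, $\lambda_1(A)>E_1$ if $\kappa<0$.
\end{theorem}

No completeness or spacing assumption is made on the exponents. For a nodeless level, minimizing the computed energy with respect to them is therefore as safe as for a Schr\"odinger operator.

\begin{remark}
The proof splits $Y_A$ into two subspaces on which $a_E$ has opposite signs. Splittings of the discretization space along an exact or approximate spectral projector are used in \cite[Theorem 2.6]{LS10} and \cite[Theorem 4.1]{CEM} to rule out spectral pollution in the limit of a large basis. Here the subspaces are not spectral. The negative one is $\{0\}\times KX_A$. The positive one is a graph, defined by multiplying each $e_\alpha$ by a function of $\alpha$. Such a map preserves every $X_A$, and this is where we use that the Gaussians are uncontracted.
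\end{remark}

For $\kappa<0$, the multiplier is chosen so that the graph passes through the exact eigenfunction. It is a quotient of parabolic cylinder functions, and we need the following representation, of a type due to Ismail and Kelker \cite{IK}.

\begin{proposition}\label{prop:stieltjes}
For $s>0$, the function $m_s$ is positive, and there is a positive measure $\mu_s$ on $[0,\infty)$ such that
$$
\frac{m_s(\alpha)}{m_{s+1}(\alpha)}=\int\frac{d\mu_s(t)}{\alpha+t},\qquad\alpha>0 .
$$
\end{proposition}

\begin{proof}
The function $m_s$ is the convolution of $m_0=\frac{\zeta}{2\sqrt\pi}\alpha^{-3/2}e^{-\zeta^2/(4\alpha)}$ with $\alpha^{s/2-1}/\Gamma(s/2)$, hence is positive. Differentiating (\ref{eq:ms}) in $r$ gives $2\alpha m_s=\zeta m_{s+1}+sm_{s+2}$. The quotient $G_s=m_s/m_{s+1}$ thus satisfies
$$
G_s=\frac\zeta{2\alpha}+\frac s{2\alpha G_{s+1}} .
$$
Consequently, $\sqrt{2\alpha}\,G_s$ lies between any two consecutive convergents of the continued fraction $z+s/(z+(s+1)/(z+\cdots))$, where $z=\zeta/\sqrt{2\alpha}$. This fraction converges by the Seidel--Stern criterion, since $\sum_n(s+n)^{-1/2}=\infty$.

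Stieltjes functions are the functions $C+\int(\alpha+t)^{-1}d\mu(t)$ with $C\ge0$ and $\mu\ge0$. They form a convex cone, closed under pointwise limits, whose nonzero elements are preserved by $G\mapsto1/(\alpha G)$ \cite[Theorems 2.2 and 7.3]{SSV}. It follows that $G_s$ is a Stieltjes function. The constant $C$ vanishes, because $G_s=O(\alpha^{-1/2})$ at infinity by (\ref{eq:ms}).
\end{proof}

For $\kappa>0$, and in Section~\ref{sec:size}, a homogeneous multiplier will be enough.

\begin{proposition}\label{prop:mellin}
For each $\kappa\neq0$, there is $c_\kappa>0$ such that the linear map $R:\cG\to\cG$ defined by $Re_\alpha=c_\kappa\sqrt\alpha\,e_\alpha$ satisfies
$$
2\langle K\phi,KR\phi\rangle\ge k\int_0^\infty\big((K\phi)^2+(R\phi)^2\big)\frac{dr}r,\qquad\phi\in\cG .
$$
\end{proposition}

\begin{proof}
For $\Re z>0$, let
$$
\Phi(z)=\frac{\Gamma((z+1)/2)}{\Gamma(z/2)}=\frac1{2\sqrt\pi}\int_0^1(1-y^{z/2})\,y^{-1/2}(1-y)^{-3/2}\,dy ,
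$$
and for $s>0$, $\tau\in\R$, let $F_s(\tau)=\Phi(s-i\tau)/\Phi(s)$. The integral formula and the relation $\Phi(z)\Phi(z+1)=z/2$ give
$$
\Re F_s\ge1,\qquad F_sF_{s+1}=1-i\tau/s .
$$
We use the Mellin transform $\widehat f(\tau)=\int_0^\infty f(r)r^{-1-i\tau}dr$, for which $\widehat{rKf}=(\kappa+i\tau)\widehat f$. Take $c_\kappa=2\Phi(k)$ if $\kappa<0$ and $c_\kappa=(k+1)/\Phi(k)$ if $\kappa>0$. Computing the transforms of $e_\alpha$ and $Ke_\alpha$, we find $\widehat{K\phi}=M\,\widehat{R\phi}$, with
$$
M=-F_k\quad(\kappa<0),\qquad M=\frac{1+i\tau/(k+1)}{F_k}\quad(\kappa>0).
$$
By Plancherel's theorem, it suffices to check that $2\Re\big(\overline M(\kappa+i\tau)\big)\ge k(1+|M|^2)$. If $\kappa<0$, the left-hand side is $2k|F_k|^2\Re F_{k+1}\ge2k|M|^2$, and $|M|\ge1$. If $\kappa>0$, it is $2k|F_{k+1}|^2\Re F_{k+2}\ge2k|F_{k+1}|^2$, and $|F_{k+1}|=|1-i\tau/k|/|F_k|\ge\max(1,|M|)$.
\end{proof}

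For $\phi\in\cG$, we set
$$
J\phi=(P,K\phi),\qquad P=b\phi+\frac\nu kR\phi .
$$
The map $J$ is injective and sends $X_A$ into $Y_A$. Proposition~\ref{prop:mellin} yields
\begin{equation}\label{eq:J}
a_E(J\phi)\ge b\|K\phi\|^2+\int_0^\infty\Big[\frac{k^2(P-b\phi)^2}{\nu r}+\Big(1-E-\frac\nu r\Big)P^2\Big]dr .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Let $E=\gamma/k$. Assume first that $\kappa>0$, and let $\phi\in\cG\setminus\{0\}$. By (\ref{eq:hardy}), $b\|K\phi\|^2>\int k^2(b\phi)^2/(br^2)$. Inserting this in (\ref{eq:J}) and using the Cauchy--Schwarz inequality pointwise, we get
$$
a_E(J\phi)>\int_0^\infty\Big[\frac{k^2}{br^2+\nu r}+1-E-\frac\nu r\Big]P^2\,dr=\int_0^\infty\frac{(\gamma-\nu r/k)^2}{br^2+\nu r}\,P^2\,dr\ge0 .
$$
Thus $a_E$ is positive definite on $JX_A$, which has dimension $|A|$.

\medskip

Assume now that $\kappa<0$. Then $E=E_1$, $\zeta=\nu/k$, and
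$$
P_1=r^\gamma e^{-\zeta r},\qquad Q_1=-c_0P_1,\qquad c_0=\frac\nu{k+\gamma},\qquad c_0\zeta=1-E .
$$
We use the variable $x=r^2$ and the operator $S=-d/dx$, and write $P=r^ku(x)$, $Q=-r^{k+1}g(x)$. With $\chi=x^{k+1/2}$ and $W=x^{k-1/2}(1-E-\nu/r)$,
\begin{equation}\label{eq:formx}
2a_E(P,Q)=\int_0^\infty\big[Wu^2+4\chi\,g\,Su-\chi wg^2\big]dx .
\end{equation}
The eigenfunction corresponds to $u_0=r^{-\sigma}e^{-\zeta r}$ and $g_0=c_0u_0/r$, where $\sigma=k-\gamma\in(0,1)$. Equations (\ref{eq:dirac}) become
\begin{equation}\label{eq:diracx}
2Su_0=wg_0,\qquad 2S(\chi g_0)=Wu_0 .
\end{equation}

Let $g=\sum_{\alpha\in A}c_\alpha e^{-\alpha x}\neq0$. For $t\ge0$, we introduce
$$
v_t(x)=\int_0^\infty e^{-ts}g(x+s)\,ds=\sum_{\alpha\in A}\frac{c_\alpha e^{-\alpha x}}{\alpha+t},
$$
$$
y_t(x)=\int_0^\infty e^{-ts}g_0(x+s)\,ds=c_0\int_0^\infty\frac{m_{\sigma+1}(\alpha)e^{-\alpha x}}{\alpha+t}\,d\alpha .
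$$
These functions satisfy $Sv_t=g-tv_t$ and $Sy_t=g_0-ty_t>0$. Let $\mu=\mu_\sigma/c_0$. By Proposition~\ref{prop:stieltjes}, $u_0=\int y_t\,d\mu(t)$. We define
$$
u=\int v_t\,d\mu(t).
$$
This is a linear combination of the $e^{-\alpha x}$, $\alpha\in A$. As $g$ varies, the corresponding pairs $(P,Q)$ span a subspace of $Y_A$ of dimension $|A|$, and we have to show that $a_E(P,Q)>0$.

We perform a ground state substitution for each value of $t$. Let $f=g/g_0$ and $f_t=v_t/y_t$. Using $S(y_tf_t^2)=2f_tSv_t-f_t^2Sy_t$, the second equation in (\ref{eq:diracx}), and the relation $2Sv_t-(f+f_t)Sy_t=(g_0+ty_t)(f-f_t)$, we obtain the pointwise identity
\begin{equation}\label{eq:gs}
4\chi g\,Sv_t+Wu_0y_tf_t^2-2\chi g_0f^2\,Sy_t=2\chi g_0(g_0+ty_t)(f-f_t)^2+S\big(2\chi g_0y_tf_t^2\big).
\end{equation}
We integrate it with respect to $dx\,d\mu(t)$. To justify this, let $\alpha_*=\min A$. Then $|v_t|+|Sv_t|\le Ce^{-\alpha_*x}/(1+t)$, while $y_t\ge C^{-1}e^{-\alpha_*x}/(1+t)$ since $m_{\sigma+1}>0$. Hence $y_tf_t^2\le Ce^{-\alpha_*x}/(1+t)$. Moreover $\int(1+t)^{-1}d\mu<\infty$, $Wu_0$ is integrable, and $\chi g_0$ vanishes at $0$ and at infinity. So the first two terms of (\ref{eq:gs}) are integrable, and the last one has zero integral in $x$. The third term has a sign, and $2g_0f^2\int Sy_t\,d\mu=wg^2$ by (\ref{eq:diracx}).

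For fixed $x$, the mean of $f_t$ with respect to the probability measure $y_t\,d\mu(t)/u_0$ is $\bar f=u/u_0$. Therefore
$$
u_0\int y_tf_t^2\,d\mu=u^2+u_0\int y_t(f_t-\bar f)^2d\mu,\qquad\int y_t(f_t-\bar f)^2d\mu\le\int y_t(f_t-f)^2d\mu .
$$
Together with (\ref{eq:formx}) and (\ref{eq:gs}), this gives
\begin{align*}
2a_E(P,Q)&=\iint\big[2\chi g_0(g_0+ty_t)(f-f_t)^2-Wu_0y_t(f_t-\bar f)^2\big]d\mu\,dx\\
&\ge\iint\big[2\chi g_0^2-W_+u_0y_t\big](f-f_t)^2\,d\mu\,dx,
\end{align*}
where $W_+=\max(W,0)$. Now $y_t\le y_0=2c_0\int_r^\infty s^{-\sigma}e^{-\zeta s}ds\le2rg_0/\zeta$, so that
$$
W_+u_0y_t<(1-E)\,x^{k-1/2}\,\frac{rg_0}{c_0}\,\frac{2rg_0}\zeta=2\chi g_0^2 .
$$
Thus $a_E(P,Q)\ge0$. Equality would imply $f=f_t$ for some $t$. As $y_tSf_t=g_0(f-f_t)$, the function $g$ would then be a multiple of $g_0$. This is impossible, since $g$ is bounded and nonzero while $g_0$ is unbounded.
\end{proof}

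Theorem~\ref{th:upper} is a discrete counterpart of the sharp Hardy--Dirac inequality of \cite{DELV,DES}, in which the small component is unrestricted. It has the following consequence for screened potentials and extended nuclei.

\begin{corollary}
Let $Y\subset L^2(\R^3,\mathbb C^4)$ be a finite direct sum, over partial waves, of spaces of the form $Y_A$, the set $A$ depending on the partial wave. Let $V$ be a potential, not necessarily radial, such that $-\nu/|x|\le V\le0$. Then half of the eigenvalues of the Galerkin approximation of $-i\boldsymbol\alpha\cdot\nabla+\beta+V$ in $Y$ lie in $(-\infty,-1]$, and the other half in $(\sqrt{1-\nu^2},+\infty)$.
\end{corollary}

\begin{proof}
The Rayleigh quotient is at most $-1$ on the small components. The eigenvalues are nondecreasing in $V$, and Theorem~\ref{th:upper} applies to each partial wave when $V=-\nu/|x|$.
\end{proof}

\section{Prolapse of the other levels}
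\label{sec:prolapse}

A set of exponents is called even-tempered if it is a geometric progression. Removing one well-chosen exponent from a fine even-tempered set is enough to destroy the upper bound.

\begin{theorem}\label{th:prolapse}
Let $0<\nu<1$, and assume that $\kappa>0$ or $j\ge2$. There exists $\alpha_0>0$ such that, for all sufficiently small $h>0$ and all $L$ large enough depending on $h$, the set $A=\{\alpha_0e^{nh},\ 1\le|n|\le L\}$ satisfies
$$
\lambda_j(A)<E_j .
$$
\end{theorem}

Combining Theorems~\ref{th:upper} and~\ref{th:prolapse}, we see that \emph{$\lambda_j(A)\ge E_j$ holds for all $A$ with $|A|\ge j$ if and only if the level is nodeless.}

\medskip

In this section $E=E_j$. We denote by $\|\cdot\|_w$ the norm of $L^2(w\,dr)$, and by $\cV$ the Hilbert space with norm
$$
\|P\|_\cV^2=\int_0^\infty\Big[\frac r{1+r}(KP)^2+\Big(1+\frac1r\Big)P^2\Big]dr .
$$
Completing the square, we have
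\begin{equation}\label{eq:square}
a_E(P,Q)=q_E(P)-\|Q-w^{-1}KP\|_w^2,\qquad q_E(P)=\int_0^\infty\Big[\frac{(KP)^2}w+\Big(1-E-\frac\nu r\Big)P^2\Big]dr .
\end{equation}
Let $d_A(P)$ be the distance in $L^2(w\,dr)$ from $w^{-1}KP$ to $KX_A$. The form $q_E$ and the seminorm $d_A$ are bounded on $\cV$, uniformly in $A$. If $q_E-d_A^2$ is negative definite on a $j$-dimensional subspace $X$ of $X_A$, then $a_E$ is negative definite on $X\times KX_A$, and $\lambda_j(A)<E$.

In other words, the error on the large component raises the eigenvalue, and the error on the small component lowers it. The next two propositions allow us to compare these errors. We write $\alpha_n=\alpha_0e^{nh}$, $n\in\Z$. Discretizing a Gaussian transform by the trapezoidal rule is the method used by Kutzelnigg \cite{Kut07} to approximate the ground state.

\begin{proposition}\label{prop:density}
For every $\kappa$ and $j$, there are real functions $p$ and $\widetilde p$ on $(0,\infty)$ such that, uniformly in $\alpha_0>0$, as $h\to0$,
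\begin{equation}\label{eq:trap}
\Big\|P_j-h\sum_{n\in\Z}\alpha_np(\alpha_n)e_{\alpha_n}\Big\|_\cV+\Big\|Q_j-h\sum_{n\in\Z}\alpha_n\widetilde p(\alpha_n)Ke_{\alpha_n}\Big\|=O\big(e^{-2\pi^2/(3h)}\big).
\end{equation}
If $\kappa>0$ or $j\ge2$, one can choose $\alpha_0$ in such a way that
\begin{equation}\label{eq:crit}
|p(\alpha_0)-b\,\widetilde p(\alpha_0)|>|p(\alpha_0)| .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:ms}), $P_j=\int p(\alpha)e_\alpha\,d\alpha$, where $p$ is a finite combination of functions $m_s$ with $s\le\ell+1-\gamma$. In the same way, we define $\varrho$ by
$$
Q_j=-r^{k+1}\int\varrho(\alpha)e^{-\alpha r^2}d\alpha\quad(\kappa<0),\qquad Q_j=r^k\int\varrho(\alpha)e^{-\alpha r^2}d\alpha\quad(\kappa>0),
$$
and we set
$$
\widetilde p(\alpha)=\frac{\varrho(\alpha)}{2\alpha}\quad(\kappa<0),\qquad\widetilde p(\alpha)=\frac12\int_1^\infty t^{-k-1/2}\varrho(\alpha t)\,dt\quad(\kappa>0).
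$$
Then $Q_j=\int\widetilde p(\alpha)Ke_\alpha\,d\alpha$. For $\kappa>0$, this follows from $(2k-1)\widetilde p-2\alpha\widetilde p\,'=\varrho$ and an integration by parts.

In the sector $|\arg\alpha|\le\pi/3$, the norm $\|Ke_\alpha\|$ is of order $|\alpha|^{-\ell/2-1/4}$, and $\|e_\alpha\|_\cV=O(|\alpha|^{-(\ell+1)/2})$ at infinity. By (\ref{eq:msas}), $p=O(|\alpha|^{(\ell-1-\gamma)/2})$ and $\widetilde p=O(|\alpha|^{(\ell-2-\gamma)/2})$ at infinity. At the origin, $p$ is exponentially small and $\widetilde p=O(|\alpha|^{\ell-1/2})$. As functions of $y=\log\alpha$, the maps $\alpha p(\alpha)e_\alpha$ and $\alpha\widetilde p(\alpha)Ke_\alpha$ are therefore holomorphic and exponentially decaying in the strip $|\Im y|\le\pi/3$, with values in the complexifications of $\cV$ and $L^2$. For such functions in a strip of half-width $a$, the trapezoidal rule has error $O(e^{-2\pi a/h})$ \cite[Theorem 5.1]{TW}. This proves (\ref{eq:trap}).

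\medskip

Let $\kappa<0$ and $j\ge2$. The first equation in (\ref{eq:dirac}) is equivalent to
\begin{equation}\label{eq:abel}
2\alpha p(\alpha)=b\varrho(\alpha)+\nu\int_0^\alpha\frac{\varrho(\beta)\,d\beta}{\sqrt{\pi(\alpha-\beta)}} .
\end{equation}
By (\ref{eq:msas}), we can choose the sign of the eigenfunction so that $\varrho>0$ near $0$. If $\varrho$ were nonnegative everywhere, (\ref{eq:abel}) would give $P_j\ge0\ge Q_j$, contradicting the orthogonality to $(P_1,Q_1)$. Hence $\bar\alpha=\sup\{\alpha:\ \varrho\ge0\text{ on }(0,\alpha)\}$ is finite, and $p(\bar\alpha)>0$ by (\ref{eq:abel}). There is thus $\alpha_0$ close to $\bar\alpha$ with $\widetilde p(\alpha_0)<0<p(\alpha_0)$, which implies (\ref{eq:crit}).

\medskip

Let now $\kappa>0$. As $\alpha\to0$,
$$
\alpha^{1/2-k}\,\widetilde p(\alpha)\longrightarrow\frac12\int_0^\infty\beta^{-k-1/2}\varrho(\beta)\,d\beta=\frac1{\Gamma(k+1/2)}\int_0^\infty r^kQ_j\,dr .
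$$
If this limit is nonzero, then (\ref{eq:crit}) holds for every small $\alpha_0$. Since $r^kKP_j=(r^kP_j)'$, equation (\ref{eq:dirac}) gives
\begin{equation}\label{eq:moment}
b\int_0^\infty r^kQ_j\,dr=-\nu\int_0^\infty r^{k-1}Q_j\,dr,
\end{equation}
and it remains to see that the last integral does not vanish. With $n=n_r\ge1$ and $\rho=2\zeta r$, the function $Q_j$ is proportional to \cite{Grant}
$$
\rho^\gamma e^{-\rho/2}\big[nL^{2\gamma}_n(\rho)+(N+k)L^{2\gamma}_{n-1}(\rho)\big].
$$
The generating function of the Laguerre polynomials shows that
$$
\int_0^\infty\rho^{k+\gamma-1}e^{-\rho/2}L_n^{2\gamma}(\rho)\,d\rho=(-1)^n\,2^{k+\gamma}\,\Gamma(k+\gamma)\,c_n,
$$
where, with $\theta=1-k+\gamma\in(0,1)$,
$$
F(t):=\sum_{n\ge0}c_nt^n=(1+t)^{-\theta}(1-t)^{-k-\gamma}=(1-t^2)^{-\theta}(1-t)^{1-2k}.
$$
The $c_n$ are positive, and $F/(1+t)=(1-t^2)^{-\theta-1}(1-t)^{2-2k}$ has nonnegative coefficients. From $(1-t)F'=(2\gamma+1)F-2\theta F/(1+t)$, we deduce
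$$
nc_n\le(n+2\gamma)c_{n-1}<(N+k)c_{n-1},
$$
because $N>n+\gamma$. The integral of $r^{k-1}Q_j$ is a nonzero multiple of $nc_n-(N+k)c_{n-1}$, which completes the proof.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $\cG_h=\operatorname{span}\{e_{\alpha_n},\ n\ne0\}$, and let $\delta_h$ be the distance in $L^2$ from $Ke_{\alpha_0}$ to $K\cG_h$. For $h$ small enough, independently of $\alpha_0$,
\begin{equation}\label{eq:delta}
\delta_h\ge e^{-\pi^2/(2h)}\|Ke_{\alpha_0}\| .
\end{equation}
Moreover, for fixed $\alpha_0$ and $\eta>0$, there are $\phi_h\in e_{\alpha_0}+\cG_h$ such that
$$
\limsup_{h\to0}\frac{\|K\phi_h\|^2}{\delta_h^2}\le1+\eta,\qquad\lim_{h\to0}\frac{\|\phi_h\|}{\delta_h}=0 .
$$
\end{proposition}

\begin{proof}
By scaling, we may assume $\alpha_0=1$. Let $\Lambda=\pi/h$. We write $\phi\in e_1+\cG_h$ as $\sum c_n\alpha_n^{\ell/2+1/4}e_{\alpha_n}$, and set $B(\xi)=\sum c_ne^{inh\xi}$. The function $B$ is $2\Lambda$-periodic with mean $c_0=1$, and (\ref{eq:gram}) reads
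$$
\|K\phi\|^2=\frac1\pi\int_\R\omega_1|B|^2,\qquad\|\phi\|^2=\frac1{4\pi}\int_\R\omega_0(\xi)|B(\xi+i/2)|^2d\xi .
$$
Restricting the first integral to $(-2\Lambda,2\Lambda)$ and using the Cauchy--Schwarz inequality, we get
$$
\|K\phi\|^2\ge\frac{4\Lambda^2}\pi\Big(\int_{-\Lambda}^\Lambda\frac{d\xi}{\omega_1(\Lambda+\xi)+\omega_1(\Lambda-\xi)}\Big)^{-1}.
$$
By (\ref{eq:stirling}), $\omega_1(\Lambda+\xi)/\omega_1(\Lambda)\to e^{-\pi\xi}$, and $\omega_1(\Lambda)/\omega_1(\Lambda-|\xi|)\le C(1+|\xi|)^{\ell+3/2}e^{-\pi|\xi|}$ for $|\xi|\le\Lambda$. As $\int_\R d\xi/\cosh(\pi\xi)=1$, dominated convergence gives
\begin{equation}\label{eq:deltasharp}
\delta_h^2\ge(1+o(1))\,\frac8\pi\Lambda^2\omega_1(\Lambda),
\end{equation}
which implies (\ref{eq:delta}).

For $0<\epsilon<1/4$, let $\beta_\epsilon$ be the multiple of $e^{-\epsilon\xi^2}/\cosh((1-\epsilon)\pi\xi)$ with integral $1$, and let
$$
B(\xi)=2\Lambda\sum_{n\text{ odd}}\beta_\epsilon(\xi-n\Lambda).
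$$
This function is real, even, $2\Lambda$-periodic with mean $1$, and holomorphic in a strip wider than $|\Im\xi|\le1/2$. We have $\omega_t(n\Lambda+\xi)\le Ce^{C|\xi|}\omega_t(n\Lambda)$, and $\beta_\epsilon$ has Gaussian decay. In the two weighted integrals below, the terms with $|n|\ge3$ and the overlap of the terms $n=\pm1$ are therefore negligible, and
$$
\int\omega_1|B|^2\sim8\Lambda^2\omega_1(\Lambda)\int\cosh(\pi\xi)\beta_\epsilon^2\,d\xi,
$$
$$
\int\omega_0|B(\cdot+i/2)|^2=O(\Lambda^2\omega_0(\Lambda))=O(\Lambda\,\omega_1(\Lambda)).
$$
Since $\int\cosh(\pi\xi)\beta_\epsilon^2\to1$ as $\epsilon\to0$, we can fix $\epsilon$ so that this integral is less than $1+\eta$. For each $h$, the Fourier series of $B$ converges uniformly on $|\Im\xi|\le1/2$. In view of (\ref{eq:deltasharp}), a sufficiently long partial sum provides $\phi_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:prolapse}]
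We begin with two observations. First, by (\ref{eq:dirac}) and an integration by parts, $P_i$ is in the kernel of the form $q_{E_i}$ on $\cG+\operatorname{span}\{P_1,P_2,\dots\}$. As $q_E(P)$ is strictly decreasing in $E$ for $P\neq0$, an induction on $j$ shows that $q_{E_j}$ is negative definite on $\operatorname{span}\{P_1,\dots,P_{j-1}\}$, and that this space has dimension $j-1$.

Second, $K\cG$ is dense in $L^2(w\,dr)$. Indeed, let $f\in L^2(w^{-1}dr)$ satisfy $\int fKe_\alpha=0$ for all $\alpha$. If $\kappa<0$, then $f=0$ by injectivity of the Laplace transform. If $\kappa>0$, the function $F(\alpha)=\int fr^ke^{-\alpha r^2}$ solves $(2k+1)F+2\alpha F'=0$. Then $f$ is a multiple of $r^k$, and again $f=0$.

\medskip

We choose $\alpha_0$ as in (\ref{eq:crit}), write $p_0=p(\alpha_0)$ and $\widetilde p_0=\widetilde p(\alpha_0)$, and fix $\eta>0$ such that
$$
\Delta:=b^{-1}\big[(p_0-b\widetilde p_0)^2-(1+\eta)p_0^2\big]>0 .
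$$
Let $\epsilon_h=h\alpha_0\delta_h$. By (\ref{eq:delta}), the error in (\ref{eq:trap}) is $o(\epsilon_h)$. We take $L\ge h^{-2}$ so large that this remains true when the sums are restricted to $|n|\le L$, for the levels $1,\dots,j$, and that $\phi_h\in e_{\alpha_0}+X_A$. All the estimates below hold as $h\to0$, uniformly for such $L$.

Let $\psi_h=p_0\phi_h/\delta_h$. By Proposition~\ref{prop:dual} and (\ref{eq:hardy}), $\psi_h$ is bounded in $\cV$ and tends to $0$ in $L^2$, hence weakly in $\cV$. The function
$$
\Pi_h=\frac h{\epsilon_h}\sum_{|n|\le L}\alpha_np(\alpha_n)e_{\alpha_n}-\psi_h
$$
has no component along $e_{\alpha_0}$, so that $\Pi_h\in X_A$. It satisfies $\Pi_h=P_j/\epsilon_h-\psi_h+o(1)$ in $\cV$. As $P_j$ is in the kernel of $q_E$ and $w^{-1}KP_j=Q_j$,
$$
q_E(\Pi_h)=q_E(\psi_h)+o(1)=O(1),\qquad d_A(\Pi_h)=D_h+o(1),
$$
where $D_h$ is the distance in $L^2(w\,dr)$ from $w^{-1}K\psi_h$ to the affine space $Q_j/\epsilon_h+KX_A$. If $Q$ belongs to this affine space, then by (\ref{eq:trap}), $bQ-K\psi_h$ is within $o(1)$ in $L^2$ of $(b\widetilde p_0-p_0)\delta_h^{-1}Ke_{\alpha_0}+K\cG_h$. Its norm is thus at least $|b\widetilde p_0-p_0|-o(1)$. Since $w\ge b$,
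$$
a_E(\psi_h,Q)\le(1-E)\|\psi_h\|^2+\frac1b\big(\|K\psi_h\|^2-\|bQ-K\psi_h\|^2\big)\le-\Delta+o(1).
$$
Maximizing over $Q$ and using (\ref{eq:square}), we obtain $q_E(\psi_h)-D_h^2\le-\Delta+o(1)$. As $q_E(\psi_h)$ is bounded, there are bounded numbers $\tau_h$ such that
\begin{equation}\label{eq:neg}
0\le\tau_h\le d_A(\Pi_h),\qquad q_E(\Pi_h)-\tau_h^2\le-\Delta+o(1).
\end{equation}

For $i<j$, let $P_i^h\in X_A$ be the trapezoidal sum for $P_i$, restricted to $1\le|n|\le L$. The omitted term $n=0$ is $O(h)$, so $P_i^h\to P_i$ in $\cV$. Denoting also by $q_E$ the associated bilinear form, we have $q_E(P_i^h,\Pi_h)=-q_E(P_i^h,\psi_h)+o(1)\to0$. Every $\alpha>0$ is a limit of points of $A$ as $h\to0$, so the density of $K\cG$ gives $d_A(P_i^h)\to0$. For $P=\sum_{i<j}t_iP_i^h+t_j\Pi_h$, it follows that $d_A(P)\ge|t_j|\tau_h-o(1)|t|$, and by (\ref{eq:neg})
$$
q_E(P)-d_A(P)^2\le q_E\Big(\sum_{i<j}t_iP_i\Big)-\Delta\,t_j^2+o(1)|t|^2 .
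$$
For small $h$, the right-hand side is negative for all $t\in\R^j\setminus\{0\}$. Hence $\lambda_j(A)<E_j$.
\end{proof}

\section{Size of the defect}
\label{sec:size}

Although the upper bound fails for the levels of Theorem~\ref{th:prolapse}, no choice of exponents can make it fail by much.

\begin{theorem}\label{th:size}
For every $\kappa$ and $j$, there is a constant $C_{\kappa,j}$ such that, for all $0<\nu<1$ and all finite sets $A$ with $|A|\ge j$,
\begin{equation}\label{eq:size}
\lambda_j(A)\ge E_j-C_{\kappa,j}\,\nu^6 .
\end{equation}
If $\kappa>0$, there are a constant $C_\kappa'>0$ and, for every sufficiently small $\nu$, an even-tempered set $A$ such that
\begin{equation}\label{eq:sharp}
\lambda_1(A)\le E_1-C'_\kappa\,\nu^6|\log\nu|^{-2\kappa-1}.
\end{equation}
\end{theorem}

In atomic units, $\nu^6$ becomes $Z^6/c^4$. Estimate (\ref{eq:size}) therefore has the order found in \cite{SH}, but with a constant that depends neither on the size of the basis nor on the exponents. By \cite[Theorem 3.4]{LS10}, no such estimate holds for general kinetically balanced spaces.

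\begin{proof}
In this proof $E=E_j$, and $c_1,C$ denote positive constants depending only on $\kappa$ and $j$. Since $\lambda_j(A)>0$ by Theorem~\ref{th:upper}, it suffices to prove (\ref{eq:size}) for small $\nu$. We set $\tn\phi^2=\|K\phi\|^2+\nu^2\|\phi\|^2$.

By (\ref{eq:gram}) and the bound $\omega_t\le C\omega_{t+1}$,
\begin{equation}\label{eq:R}
\|R\phi\|\le C\|K\phi\|,\qquad\|KR\phi\|\le C\|T\phi\| .
\end{equation}
The space $\cG$ is dense in $L^2$ and invariant under $e^{-tT}$, so it is a core for $T$. Hence $J$ extends continuously to a map from $D(T)$ to $H^1_0\times H^1_0$, and (\ref{eq:J}) and (\ref{eq:R}) hold on $D(T)$.

In (\ref{eq:J}), we use the pointwise inequality $\nu^{-1}(P-b\phi)^2-\nu P^2\ge-\nu(b\phi)^2/(1-\nu^2)$, the bound $\|P-b\phi\|\le C\nu\|K\phi\|$, and the expansion $1-E=\frac12\nu^2(j+\ell)^{-2}+O(\nu^4)$. This gives
$$
a_E(J\phi)\ge4\Big\langle\phi,\Big(\frac T2-\frac\nu r+\frac{\nu^2}{2(j+\ell)^2}\Big)\phi\Big\rangle-C\nu^2\tn\phi^2 .
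$$
The eigenvalues of the Schr\"odinger operator $T/2-\nu/r$ are $-\frac12\nu^2(i+\ell)^{-2}$, $i\ge1$. Let $\mathcal D\subset D(T)$ be the subspace, of codimension $j$, orthogonal to its first $j$ eigenfunctions. By scaling, we have for small $\nu$
\begin{equation}\label{eq:coercive}
a_E(J\phi)\ge c_1\tn\phi^2,\qquad\phi\in\mathcal D .
\end{equation}

We gain one more dimension by means of the exact eigenfunction, normalized by $\|P_j\|=1$. Its components are in $H^1_0$ for small $\nu$, and (\ref{eq:dirac}) and (\ref{eq:hardy}) give
$$
\|KP_j\|\le2\|Q_j\|+2\nu\|K^*Q_j\|,\qquad\|K^*Q_j\|\le C\nu^2+2\nu\|KP_j\|,
$$
$$
\|Q_j\|^2\le\langle K^*Q_j,P_j\rangle\le2\nu\|KP_j\| .
$$
Hence $\|Q_j\|=O(\nu)$ and $\|K^*Q_j\|=O(\nu^2)$. Let $f(r)=\int_0^1s^{\kappa-1}Q_j(sr)\,ds$ if $\kappa>0$, and $f(r)=-\int_1^\infty s^{\kappa-1}Q_j(sr)\,ds$ if $\kappa<0$. Then $Kf=Q_j/r$, and Minkowski's inequality shows that $f\in H^1_0$ and $\|f\|\le2\|Q_j\|$. The function $\phi_*=(P_j-\nu f)/b$ satisfies $K\phi_*=Q_j$. It therefore belongs to $D(T)$, and
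$$
J\phi_*=(P_j,Q_j)+(\eta,0),\qquad\eta=-\nu f+\frac\nu kR\phi_* .
$$
By (\ref{eq:hardy}) and (\ref{eq:R}), $\tn\eta=O(\nu^3)$. As $(P_j,Q_j)$ is in the kernel of $a_E$, we have for $t\in\R$ and $\phi\in\mathcal D$, with $J\phi=(P,K\phi)$,
$$
a_E\big(J(t\phi_*+\phi)\big)=a_E(J\phi)+2t\langle K\eta,K\phi\rangle+\int_0^\infty\Big(1-E-\frac\nu r\Big)(2t\eta P+t^2\eta^2)\,dr .
$$
Here $\|(1-E-\nu/r)\eta\|\le C\nu\tn\eta$ and $\nu\|P\|\le C\tn\phi$. In particular, $a_E(J\phi_*)=O(\nu^6)$. Since $\tn{\phi_*}\ge\nu/3$, it follows from (\ref{eq:coercive}) that $\phi_*\notin\mathcal D$. The same bounds give
$$
a_E\big(J(t\phi_*+\phi)\big)\ge\frac{c_1}2\tn\phi^2-C\nu^6t^2 .
$$
As $\|J\phi_*\|\ge1/2$, we also have $|t|\le2\|J(t\phi_*+\phi)\|+C\nu^{-1}\tn\phi$. For small $\nu$, we conclude that $a_E(J\psi)\ge-C\nu^6\|J\psi\|^2$ for all $\psi\in\R\phi_*+\mathcal D$. This space has codimension $j-1$ in $D(T)$, so its intersection with $X_A$ has dimension at least $|A|-j+1$. This proves (\ref{eq:size}).

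\medskip

We turn to (\ref{eq:sharp}), with $\kappa=k>0$ and $j=1$. Write $P_1(r)=\nu^{1/2}\bar P(\nu r)$ and $Q_1(r)=\nu^{3/2}\bar Q(\nu r)$. The functions $\bar P(\rho)$ and $\bar Q(\rho)$ are products of $\rho^\gamma e^{-\rho/N}$ by polynomials of degree one, whose coefficients converge as $\nu\to0$. Their limits are a nonzero multiple $\bar P_0$ of $\rho^{k+1}e^{-\rho/(k+1)}$, and $K\bar P_0/2$. Since $\int\rho^{k-1}K\bar P_0=\int\rho^{k-2}\bar P_0\ne0$, identity (\ref{eq:moment}) gives
\begin{equation}\label{eq:mom2}
\Big|\int_0^\infty\rho^k\bar Q\,d\rho\Big|\ge c_1\nu^2 .
\end{equation}

Let $\beta_n=he^{nh}$ and $A=\{\nu^2\beta_n,\ 0\le n\le L\}$. For small $\nu$ we have $\gamma\ge3/4$, and the proof of (\ref{eq:trap}) applies to $\bar P$ in the norm of $H^1_0$, uniformly in $\nu$: the integrand is then $O(|\alpha|^{1/4-\gamma/2})$ at infinity. By (\ref{eq:msas}), the terms with $n<0$ contribute $O(e^{-c_1/h})$. Taking for $h$ a small fixed multiple of $1/|\log\nu|$, and then $L$ large, we obtain $P\in X_A$ with $\tn{P-P_1}=O(\nu^5)$. Thus
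$$
q_E(P)=q_E(P-P_1)\le C\nu^{10}.
$$

Let $U=\sum z_nKe_{\beta_n}$ be the orthogonal projection of $\bar Q$ on the span of the $Ke_{\beta_n}$, $0\le n\le L$. By (\ref{eq:delta}), $|z_n|\,\|Ke_{\beta_n}\|\le Ce^{\pi^2/(2h)}$. For $\rho_0=M/h$, with $M$ a large enough constant,
$$
\int_{\rho_0}^\infty\rho^k(|U|+|\bar Q|)\,d\rho\le Ce^{\pi^2/(2h)}\sum_{n\ge0}\beta_n^{-k/2-1/4}e^{-\beta_n\rho_0^2/2}+Ce^{-c_1\rho_0}\le\nu^3,
$$
where we used $\beta_n\ge h(1+nh)$. On the other hand, $\int_0^\infty\rho^kU\,d\rho=0$, because $\rho^kKe_\beta=(\rho^ke_\beta)'$. By (\ref{eq:mom2}) and the Cauchy--Schwarz inequality on $(0,\rho_0)$, we get $\|\bar Q-U\|\ge c_1\nu^2h^{k+1/2}$.

Returning to the variable $r$ and using $w\ge1$, we find $d_A(P)\ge c_1\nu^3h^{k+1/2}-C\nu^5$. Therefore $q_E(P)-d_A(P)^2\le-\delta^2$, with $\delta$ a fixed multiple of $\nu^3|\log\nu|^{-k-1/2}$. Let $Q^\sharp\in KX_A$ realize the distance $d_A(P)$. Then $\|Q^\sharp\|\le\|KP\|\le1$, and (\ref{eq:square}) gives, for $t\in\R$ and $Q\in KX_A$,
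$$
a_E(tP,Q)\le-\delta^2t^2-\|Q-tQ^\sharp\|^2\le-c_1\delta^2\big(\|tP\|^2+\|Q\|^2\big).
$$
These pairs form a subspace of $Y_A$ of dimension $|A|+1$, and (\ref{eq:sharp}) follows.
\end{proof}

\end{document}
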